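\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\dlp}{{\mathcal D}}
\newcommand{\nul}{\mathsf{N}}
\newcommand{\ran}{\mathsf{R}}
\newcommand{\dom}{\mathsf{D}}
\newcommand{\ta}{{\scriptscriptstyle \parallel}}
\newcommand{\no}{{\scriptscriptstyle\perp}}
\newcommand{\pd}{\partial}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\tB}{\widetilde B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
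\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Layer potentials by continuation across the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ros\'en on $t$-independent divergence
form systems whose solutions are continuous and satisfy Moser's local bound.
The theorem provides a fundamental solution of the adjoint system, in all
dimensions $1+n\ge 2$, with $L_2$ gradient estimates on horizontal
hyperplanes, and it identifies the double layer potential with an operator in
the functional calculus of a first order operator $BD$.
Our proof rests on the observation that the semigroup extensions of a boundary
function to the two half spaces join to a single solution across the part of
the boundary where that function vanishes. One application of Moser's estimate
then gives all the kernel bounds. We use no non-tangential maximal estimates,
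no duality of spectral subspaces and no Lipschitz changes of variables.
\end{abstract}

\maketitle

\section{Introduction}

We study layer potentials on the half space
$\R^{1+n}_+=\{(t,x)\,;\, t>0,\ x\in\R^n\}$ for second order systems
$$
  \divv A\nabla u=0,\qquad u=(u^j)_{j=1}^m,
$$
where $n,m\ge 1$. The coefficients $A=A(x)\in L_\infty(\R^n;\mL(\C^{m(1+n)}))$
are complex and independent of $t$.

A vector $f\in\C^{m(1+n)}$ is written as a column $[f_\no,f_\ta]$, with normal
part $f_\no\in\C^m$ and tangential part $f_\ta\in\C^{mn}$. The operators
$\nabla_\ta$, $\divv_\ta$ and $\curl_\ta$ act along $\R^n$. The product
$(\cdot,\cdot)$ is linear in its second argument. We write
$L_2=L_2(\R^n;\C^{m(1+n)})$ and $f_t=f(t,\cdot)$.
The coefficients are assumed to be accretive: for some $\kappa>0$,
\begin{equation}\label{eq:accr}
  \re\int_{\R^n}(Af,f)\,dx\ge\kappa\|f\|_2^2
  \qquad\text{for all } f\in\mH:=\{f\in L_2\,;\,\curl_\ta f_\ta=0\}.
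\end{equation}

By a fundamental solution to $\divv A^*\nabla$ with pole $\bx=(t,x)$ we mean a
matrix $\Gamma_\bx\in W^1_{1,\loc}(\R^{1+n};\C^{m^2})$ whose columns
$\Gamma^1_\bx,\ldots,\Gamma^m_\bx$ satisfy
\begin{equation}\label{eq:fund}
  \iint_{\R^{1+n}}(A^*\nabla\Gamma^i_\bx,\nabla\psi)\,dsdy=-\psi^i(\bx)
  \qquad\text{for all }\psi\in C_0^\infty(\R^{1+n};\C^m).
\end{equation}
The inward conormal derivative is
$\pd_{\nu_{A^*}}\Gamma^i_\bx=(A^*\nabla\Gamma^i_\bx)_\no$.
The double layer potential of a function $\varphi:\R^n\to\C^m$ can be
approached in two ways.

\begin{itemize}
\item
It can be defined as the integral
$$
  (\dlp_t\varphi)^i(x)=\int_{\R^n}
  \big(-\pd_{\nu_{A^*}}\Gamma^i_{(t,x)}(0,y),\varphi(y)\big)\,dy .
$$
This is the definition used by Alfonseca, Auscher, Axelsson, Hofmann and
Kim~\cite{AAAHK}. They take the fundamental solution from Hofmann and
Kim~\cite{HK}, who construct it for $n\ge 2$ under De Giorgi--Nash estimates
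for $A$ and $A^*$.

\item
Following Auscher, Axelsson and McIntosh~\cite{AAM}, one can instead pass to a
first order system $\pd_tv+BDv=0$ and take the normal part of
$b_t(BD)[\varphi,0]$. Here $b_t(z)=e^{-tz}$ if $\re z>0$, and $b_t(z)=0$
otherwise. This makes sense for all bounded and accretive $A$, and is recalled
in Section~\ref{sec:calc}.
\end{itemize}

Answering a question of Hofmann, Ros\'en~\cite[Thm.~1.1]{R} showed that the two
operators are equal. Our aim is a short proof of his theorem, which reads as
follows.

\begin{thm}\label{thm:main}
Let $n,m\ge1$ and let $A\in L_\infty(\R^n;\mL(\C^{m(1+n)}))$ satisfy
\eqref{eq:accr}. Suppose that every weak solution to $\divv A\nabla u=0$ in a
ball $B(\bx;2R)\subset\R^{1+n}$ has a continuous representative, and that
\begin{equation}\label{eq:moser}
  \sup_{B(\bx;R)}|u|\lesssim
  R^{-(1+n)/2}\Big(\iint_{B(\bx;2R)}|u|^2\Big)^{1/2}.
\end{equation}
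Then for every $(t,x)\in\R^{1+n}$ there is a fundamental solution
$\Gamma_{(t,x)}$ to $\divv A^*\nabla$ such that
\begin{equation}\label{eq:est}
  \int_{|y-x|>R}|\nabla\Gamma_{(t,x)}(s,y)|^2\,dy\lesssim(R+|s-t|)^{-n}
\end{equation}
for all $R>0$ and $s\in\R$. Moreover, for all $\varphi\in L_2(\R^n;\C^m)$ and
$i=1,\ldots,m$,
\begin{equation}\label{eq:repr}
  \int_{\R^n}\big(-\pd_{\nu_{A^*}}\Gamma^i_{(t,x)}(0,y),\varphi(y)\big)\,dy
  =\big(b_t(BD)[\varphi,0]\big)^i_\no(x)
\end{equation}
for every $t>0$ and almost every $x\in\R^n$.
\end{thm}

Implicit constants depend only on $n$, $m$, $\kappa$, $\|A\|_\infty$ and the
constant in \eqref{eq:moser}. The slices $\nabla\Gamma_{(t,x)}(s,\cdot)$ are
defined for every $s$, including $s=t$, because they turn out to depend weakly
continuously on $s$ in $L_2(\{|y-x|>R\})$.

The proof in \cite{R} constructs $\nabla\Gamma$ separately above and below the
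pole. It does so from a duality between spectral subspaces for $A$ and $A^*$,
and from the description of solutions and the non-tangential maximal estimates
of Auscher and Axelsson~\cite{AA}. This gives \eqref{eq:est} with $R=0$. The
decay in $R$ is the main difficulty. It is obtained by repeating the
construction for coefficients pulled back from a Lipschitz graph domain, and
comparing the two results by Stokes' theorem.

Our argument avoids all of these tools. It has two steps.

\begin{itemize}
\item
Extend $h\in L_2$ to both half spaces by the semigroups of $BD$. The normal
part of the extension is a weak solution everywhere outside
$\{0\}\times\supp h$. So \eqref{eq:moser} may be used on balls which cross the
boundary, and the resulting bound is the dual form of \eqref{eq:est}.

\item
By the Riesz representation theorem, the extension operator has a kernel. An
identity between $2\times2$ block matrices shows that this kernel, after
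multiplication by a fixed matrix function, is the gradient of a fundamental
solution. Formula \eqref{eq:repr} then holds by construction.
\end{itemize}

The only substantial result that we quote is the boundedness of the functional
calculus of $BD$, due to Axelsson, Keith and McIntosh~\cite{AKM}. It is an
input in \cite{R} as well, and it is what defines the right hand side of
\eqref{eq:repr}. It does not involve \eqref{eq:moser} or any kernel.

Several of the ideas are borrowed. Defining $\nabla\Gamma$ by duality from the
semigroup is due to Ros\'en, and the computation of the Dirac mass in
Proposition~\ref{prop:eq} follows \cite[Prop.~5.2]{R}. Estimating a Green's
matrix by applying local boundedness to a solution with a distant source is a
standard device; see \cite{HK,KK}. Abstract layer potentials on both half
spaces and their jump relations are treated by Auscher and Stahlhut~\cite{AS}
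and by Amenta and Auscher~\cite{AmA}. Barton~\cite{B1,B2} constructs
fundamental solutions and layer potentials from the Lax--Milgram lemma, and
Auscher and Egert~\cite{AE} express the Lax--Milgram inverse as a convolution
with the abstract single layer potential. Finally, it is classical that a layer
potential given by an integral is a solution off the support of its density.
What we add is to prove this for the semigroup before any kernel is known, and
to deduce the kernel from it.

Section~\ref{sec:calc} contains the functional calculus and the matrix
identity. The two steps above are carried out in Sections~\ref{sec:across}
and~\ref{sec:fund}. Section~\ref{sec:single}, which is not needed for
Theorem~\ref{thm:main}, reads off the corresponding formula for the single
layer potential.

\section{Functional calculus and the first order system}\label{sec:calc}

Write $A$ in block form with respect to normal and tangential parts. Taking
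$f_\ta=0$ in \eqref{eq:accr} shows that $A_{\no\no}^{-1}\in L_\infty$.
As in \cite{AAM}, set
$$
  D:=\begin{bmatrix}0&\divv_\ta\\-\nabla_\ta&0\end{bmatrix},\qquad
  B:=\begin{bmatrix}A_{\no\no}^{-1}&-A_{\no\no}^{-1}A_{\no\ta}\\
  A_{\ta\no}A_{\no\no}^{-1}&A_{\ta\ta}-A_{\ta\no}A_{\no\no}^{-1}A_{\no\ta}
  \end{bmatrix}.
$$
The operator $D$ is self-adjoint in $L_2$ on its maximal domain $\dom(D)$. The
closure of its range is $\mH$, and its null space is
\begin{equation}\label{eq:null}
  \nul(D)=\mH^\perp=\{h\in L_2\,;\,h_\no=0,\ \divv_\ta h_\ta=0\}.
\end{equation}
The matrix $B$ is accretive on $\mH$. Indeed, if $f\in\mH$, then
$g:=[(Bf)_\no,f_\ta]\in\mH$ and $Ag=[f_\no,(Bf)_\ta]$, so that
$\re(Bf,f)=\re(Ag,g)$ and $|f|\lesssim|g|$. In particular
\begin{equation}\label{eq:coerc}
  \|Dh\|_2\lesssim\|BDh\|_2,\qquad h\in\dom(D).
\end{equation}

The following result comes from \cite{AKM}. For a direct proof, with $B$
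assumed accretive only on $\mH$, see \cite[Thm.~1.1, Cor.~1.3 and
Prop.~3.1]{AAM2}.

\begin{thm}\label{thm:AKM}
The operator $BD$, with domain $\dom(D)$, is bisectorial in $L_2$ and has a
bounded holomorphic functional calculus. In particular, there are bounded
complementary projections $P^+$, $P^-$, $P^0$, commuting with $BD$, such that
$P^0L_2=\nul(D)$ and such that $\mp BD$ generates a bounded, strongly
continuous semigroup on $P^\pm L_2$. For $t>0$ we have $b_t(BD)=e^{-tBD}P^+$.
\end{thm}

\begin{defn}
The \emph{Cauchy extension} of $h\in L_2$ is
$$
  C_th:=\begin{cases}\phantom{-}e^{-tBD}P^+h,&t>0,\\
  -e^{-tBD}P^-h,&t<0.\end{cases}
$$
\end{defn}

By Theorem~\ref{thm:AKM}, $C_t$ is strongly continuous for $t\ne0$, has strong
one-sided limits at $t=0$, and satisfies
\begin{equation}\label{eq:jump}
  \sup_{t\ne0}\|C_t\|\lesssim1,\qquad C_tP^0=0,\qquad C_{0^+}-C_{0^-}=I-P^0.
\end{equation}
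If $h\in\dom(D)$ and $t\ne0$, then $C_th\in\dom(D)$ and
\begin{equation}\label{eq:ode}
  \pd_tC_th=-BDC_th=-C_tBDh.
\end{equation}
Nothing else about the functional calculus enters the proof of
Theorem~\ref{thm:main}.

To pass between first and second order equations we use the matrix function
$$
  M:=\begin{bmatrix}A_{\no\no}&0\\A_{\ta\no}&-I\end{bmatrix},
$$
which is bounded and has a bounded inverse.

\begin{lem}\label{lem:alg}
Let $t\mapsto v_t\in L_2$ be continuously differentiable on an interval, with
$v_t\in\dom(D)$. Then
\begin{equation}\label{eq:alg}
  M(\pd_t+BD)v=A\nabla v_\no+[\divv_\ta v_\ta,\,-\pd_tv_\ta].
\end{equation}
\end{lem}

\begin{proof}
Multiplying out gives
$MB=\begin{bmatrix}I&-A_{\no\ta}\\0&-A_{\ta\ta}\end{bmatrix}$. Now add the two
equations
\begin{align*}
  MBDv&=[\divv_\ta v_\ta+A_{\no\ta}\nabla_\ta v_\no,\
         A_{\ta\ta}\nabla_\ta v_\no],\\
  M\pd_tv&=[A_{\no\no}\pd_tv_\no,\ A_{\ta\no}\pd_tv_\no-\pd_tv_\ta].\qedhere
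\end{align*}
\end{proof}

\section{Moser's estimate across the boundary}\label{sec:across}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. The next
proposition is the key step, and the only place where the local regularity of
solutions is used.

\begin{prop}\label{prop:key}
Let $h\in L_2$ and $S:=\{0\}\times\supp h$. There is a unique continuous
function $u_h:\R^{1+n}\setminus S\to\C^m$ such that
$u_h(t,\cdot)=(C_th)_\no$ almost everywhere, for each $t\ne0$. It satisfies
\begin{equation}\label{eq:key}
  |u_h(\bx)|\lesssim\dist(\bx,S)^{-n/2}\|h\|_2,\qquad\bx\notin S.
\end{equation}
\end{prop}

\begin{proof}
Uniqueness is clear. It implies that $u_h$ is linear in $h$ at each point where
the functions involved are defined. Write $\Omega:=\R^{1+n}\setminus S$.

(i) Assume first that $h\in\dom(D)$. Let $v_t:=C_th$ and $g_t:=-BDv_t$. By
\eqref{eq:coerc}, \eqref{eq:jump} and \eqref{eq:ode}, the functions $v_t$,
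$g_t$ and $Dv_t$ are bounded in $L_2$, uniformly for $t\ne0$. Moreover $v$ has
derivative $g$ for $t\neq0$ and jump $h-P^0h$ at $t=0$. Hence, as distributions
on $\R^{1+n}$,
$$
  \pd_tv=g+\delta_0\otimes h-\delta_0\otimes P^0h.
$$
The term $\delta_0\otimes h$ vanishes in $\Omega$. By \eqref{eq:null}, the last
term has no normal part and no tangential divergence. Therefore
\begin{equation}\label{eq:nojump}
  \pd_tv_\no=g_\no\qquad\text{and}\qquad
  \pd_t\divv_\ta v_\ta=\divv_\ta g_\ta\qquad\text{in }\Omega.
\end{equation}
Since $\nabla_\ta v_\no=-(Dv)_\ta$, the first equation shows that
$u:=v_\no$ belongs to $W^1_2$ on every ball in $\Omega$.
Lemma~\ref{lem:alg}, applied for $t>0$ and for $t<0$, gives
$$
  A\nabla u=[-\divv_\ta v_\ta,\ g_\ta]\qquad\text{almost everywhere in }\Omega.
$$
The second equation in \eqref{eq:nojump} says that this field is divergence
free. Thus $u$ is a weak solution in all of $\Omega$.

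Let $u_h$ be its continuous representative. For each $t\ne0$ we have
$u_h(t,\cdot)=(C_th)_\no$, since this holds for almost every $t$ and both sides
are continuous in $t\neq0$ with values in $L_{2,\loc}$. Let
$\bx=(t,x)\in\Omega$ and $\rho:=\dist(\bx,S)$. By \eqref{eq:moser} on
$B(\bx;\rho)$ and by \eqref{eq:jump},
$$
  |u_h(\bx)|^2\lesssim\rho^{-1-n}\int_{t-\rho}^{t+\rho}\|C_sh\|_2^2\,ds
  \lesssim\rho^{-n}\|h\|_2^2.
$$

(ii) For general $h\in L_2$, mollify to get $h_k\in\dom(D)$ with $h_k\to h$ in
$L_2$ and with $\supp h_k$ within distance $1/k$ of $\supp h$. By
\eqref{eq:key} for $h_k-h_l$, the functions $u_{h_k}$ converge uniformly on
compact subsets of $\Omega$. The limit $u_h$ is continuous and satisfies
\eqref{eq:key}. It equals $(C_th)_\no$ on each slice $t\ne0$, because
$C_th_k\to C_th$ in $L_2$.
\end{proof}

\section{The fundamental solution}\label{sec:fund}

We now construct the gradient of $\Gamma^i_{(t,x)}$. The index
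$i\in\{1,\ldots,m\}$ is fixed.

\begin{defn}\label{def:G}
For $(t,x)\in\R^{1+n}$ and $s\in\R$, let $G_{(t,x)}(s,\cdot)$ be the
$\C^{m(1+n)}$-valued function on $\R^n$ such that
\begin{equation}\label{eq:defG}
  \int_{\R^n}\big(G_{(t,x)}(s,y),M(y)h(y)\big)\,dy=-u_h^i(t-s,x)
\end{equation}
for all $h\in L_2$ if $s\ne t$, and for all $h\in L_2$ which vanish near $x$ if
$s=t$.
\end{defn}

\begin{lem}\label{lem:G}
The function $G=G_{(t,x)}$ is well defined, and
\begin{equation}\label{eq:Gest}
  \int_{|y-x|>R}|G(s,y)|^2\,dy\lesssim(R+|s-t|)^{-n}
\end{equation}
whenever $R\ge0$ and $R+|s-t|>0$. For $s\ne t$ and every ball $K\subset\R^n$,
\begin{equation}\label{eq:log}
  \int_K|G(s,y)|\,dy\lesssim1+|K|^{1/2}+\big|\ln|s-t|\big|.
\end{equation}
In particular $G\in L_{1,\loc}(\R^{1+n})$.
\end{lem}

\begin{proof}
If $h$ vanishes for $|y-x|<R$, then the point $(t-s,x)$ is at distance at least
$(R+|s-t|)/2$ from $\{0\}\times\supp h$. By \eqref{eq:key},
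$$
  |u_h(t-s,x)|\lesssim(R+|s-t|)^{-n/2}\|h\|_2.
$$
Multiplication by $M$ is an isomorphism of $L_2(\{|y-x|>R\})$. The Riesz
representation theorem therefore gives a unique $G(s,\cdot)$ in this space
satisfying \eqref{eq:defG} for such $h$, with the bound \eqref{eq:Gest}. By
uniqueness, different values of $R$ give consistent functions.

Since $u_h$ is continuous, $s\mapsto G(s,\cdot)$ is weakly continuous in
$L_2(\{|y-x|>R\})$ on all of $\R$ when $R>0$, and weakly continuous in $L_2$
for $s\ne t$. By Pettis' theorem, we may thus regard $G$ as a measurable
function on $\R^{1+n}$.

By \eqref{eq:Gest} and the Cauchy--Schwarz inequality, the integral of
$|G(s,\cdot)|$ is $\lesssim1$ over the ball $\{|y-x|<|s-t|\}$ and over each
annulus $\{r\le|y-x|<2r\}$. This ball and at most
$1+\big|\log_2|s-t|\big|$ such annuli cover $\{|y-x|<1\}$. The rest of $K$
contributes $\lesssim|K|^{1/2}$. This proves \eqref{eq:log}.
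\end{proof}

\begin{prop}\label{prop:eq}
For every $(t,x)\in\R^{1+n}$ and every
$\phi\in C_0^\infty(\R^{1+n};\C^{m(1+n)})$,
\begin{equation}\label{eq:weak}
  \iint_{\R^{1+n}}\big(G_{(t,x)},\,
  A\nabla\phi_\no+[\divv_\ta\phi_\ta,\,-\pd_s\phi_\ta]\big)\,dsdy
  =-\phi^i_\no(t,x).
\end{equation}
\end{prop}

\begin{proof}
Fix $t$ and $\phi$. The function $\Phi:=(\pd_s+BD)\phi$ is bounded and compactly
supported, and $s\mapsto\Phi_s\in L_2$ is continuous. By \eqref{eq:alg} and
\eqref{eq:defG}, the left hand side of \eqref{eq:weak} equals $-J(x)$, where
$$
  J(x):=\int_\R u^i_{\Phi_s}(t-s,x)\,ds.
$$
The integrand is continuous in $(s,x)$ for $s\ne t$, by
Proposition~\ref{prop:key}, and it vanishes for large $|s|$. By \eqref{eq:defG}
and \eqref{eq:log}, it is bounded by a constant times
$1+\big|\ln|s-t|\big|$, uniformly in $x$. So $J$ is continuous, by dominated
convergence.

By \eqref{eq:ode}, we have $\pd_s(C_{t-s}\phi_s)=C_{t-s}\Phi_s$ for $s\ne t$.
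Integrating over $s<t$ and over $s>t$, and using \eqref{eq:jump}, we get
$$
  \int_\R C_{t-s}\Phi_s\,ds=C_{0^+}\phi_t-C_{0^-}\phi_t=\phi_t-P^0\phi_t
$$
in $L_2$. Take normal parts and recall that $(P^0\phi_t)_\no=0$. By Fubini's
theorem, $J(x)=\phi^i_\no(t,x)$ for almost every $x$. Both sides are
continuous, so they agree for every $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $G=G_{(t,x)}$. Taking $\phi_\no=0$ in \eqref{eq:weak} gives
$\pd_sG_\ta=\nabla_\ta G_\no$ in the sense of distributions. If $h\in\nul(D)$,
then $Mh=-h$ by \eqref{eq:null} and $u_h=0$ by \eqref{eq:jump}. So
\eqref{eq:defG} shows that $G(s,\cdot)\in\nul(D)^\perp=\mH$ for $s\ne t$, that
is, $\curl_\ta G_\ta=0$. Thus $G$ is a locally integrable curl free field on
$\R^{1+n}$. By the Poincar\'e lemma,
$$
  G=\nabla\Gamma^i_{(t,x)}\qquad\text{for some }
  \Gamma^i_{(t,x)}\in W^1_{1,\loc}(\R^{1+n};\C^m).
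$$

Taking $\phi_\ta=0$ in \eqref{eq:weak} gives \eqref{eq:fund}. Hence the
functions $\Gamma^i_{(t,x)}$, $i=1,\ldots,m$, are the columns of a fundamental
solution. The estimate \eqref{eq:est} is \eqref{eq:Gest}.

Finally, let $t>0$ and $h=[\varphi,0]$. Then $Mh=Ah$, and so
$$
  (G,Mh)=\big((A^*G)_\no,\varphi\big)
  =\big(\pd_{\nu_{A^*}}\Gamma^i_{(t,x)},\varphi\big).
$$
Since $u_h(t,\cdot)=(b_t(BD)h)_\no$, equation \eqref{eq:defG} with $s=0$ is
\eqref{eq:repr}.
\end{proof}

\section{The single layer potential}\label{sec:single}

Integrating \eqref{eq:defG} with respect to the pole gives the representation
in \cite[Thm.~7.1]{R}, which we state for integrable densities. Write
$\nabla_{A^*}w:=[\pd_{\nu_{A^*}}w,\nabla_\ta w]$ for the conormal gradient, and
let $N[f_\no,f_\ta]:=[-f_\no,f_\ta]$. The matrix $\tB:=NB^*N$ is the one formed
from $A^*$ in the same way as $B$ is formed from $A$.

\begin{prop}
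Under the hypotheses of Theorem~\ref{thm:main}, for $s>0$ and
$\varphi\in(L_1\cap L_2)(\R^n;\C^m)$ we have the identity in $L_2$
$$
  \sum_{i=1}^m\int_{\R^n}\nabla_{A^*}\Gamma^i_{(0,x)}(s,\cdot)\,
  \varphi^i(x)\,dx=b_s(D\tB)[\varphi,0].
$$
\end{prop}

\begin{proof}
The integrand is measurable by \eqref{eq:defG}, and the integral converges in
$L_2$ by \eqref{eq:Gest} with $R=0$. Call the left hand side $F$. Since
$M^*\nabla w=-N\nabla_{A^*}w$, equation \eqref{eq:defG} with $t=0$ gives
$$
  \int_{\R^n}(NF,h)\,dy=\int_{\R^n}([\varphi,0],C_{-s}h)\,dx,\qquad h\in L_2.
$$
Thus $F=NC_{-s}^*[\varphi,0]$. Now $C_{-s}^*=-b_s(-DB^*)$, and $ND=-DN$ gives
$N(-DB^*)N=D\tB$. Hence $F=-b_s(D\tB)N[\varphi,0]=b_s(D\tB)[\varphi,0]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAAHK}
{\sc Alfonseca, M.~A., Auscher, P., Axelsson, A., Hofmann, S., and Kim, S.}
Analyticity of layer potentials and $L^2$ solvability of boundary value
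problems for divergence form elliptic equations with complex $L^\infty$
coefficients. {\em Adv. Math. 226\/} (2011), 4533--4606.

\bibitem{AmA}
{\sc Amenta, A., and Auscher, P.}
{\em Elliptic boundary value problems with fractional regularity data: the
first order approach}. CRM Monograph Series 37, Amer. Math. Soc., 2018.
arXiv:1607.03852.

\bibitem{AA}
{\sc Auscher, P., and Axelsson, A.}
Weighted maximal regularity estimates and solvability of non-smooth elliptic
systems I. {\em Invent. Math. 184\/} (2011), 47--115.

\bibitem{AAM}
{\sc Auscher, P., Axelsson, A., and McIntosh, A.}
Solvability of elliptic systems with square integrable boundary data.
{\em Ark. Mat. 48\/} (2010), 253--287.

\bibitem{AAM2}
{\sc Auscher, P., Axelsson, A., and McIntosh, A.}
On a quadratic estimate related to the Kato conjecture and boundary value
problems. {\em Contemp. Math. 505\/} (2010), 105--129. arXiv:0810.3071.

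\bibitem{AE}
{\sc Auscher, P., and Egert, M.}
On uniqueness results for Dirichlet problems of elliptic systems without
De Giorgi--Nash--Moser regularity. {\em Anal. PDE 13\/} (2020), 1605--1632.
arXiv:1703.09429.

\bibitem{AS}
{\sc Auscher, P., and Stahlhut, S.}
A priori estimates for boundary value elliptic problems via first order
systems. arXiv:1403.5367.

\bibitem{AKM}
{\sc Axelsson, A., Keith, S., and McIntosh, A.}
Quadratic estimates and functional calculi of perturbed Dirac operators.
{\em Invent. Math. 163\/} (2006), 455--497.

\bibitem{B1}
{\sc Barton, A.}
Gradient estimates and the fundamental solution for higher-order elliptic
systems with rough coefficients. {\em Manuscripta Math. 151\/} (2016),
375--418. arXiv:1409.7600.

\bibitem{B2}
{\sc Barton, A.}
Layer potentials for general linear elliptic systems. arXiv:1703.06998.

\bibitem{HK}
{\sc Hofmann, S., and Kim, S.}
The Green function estimates for strongly elliptic systems of second order.
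{\em Manuscripta Math. 124\/} (2007), 139--172.

\bibitem{KK}
{\sc Kang, K., and Kim, S.}
Global pointwise estimates for Green's matrix of second order elliptic systems.
{\em J. Differential Equations 249\/} (2010), 2643--2662. arXiv:1001.2618.

\bibitem{R}
{\sc Ros\'en, A.}
Layer potentials beyond singular integral operators.
{\em Publ. Mat. 57\/} (2013), 429--454. Results are numbered as in
arXiv:1210.7582.

\end{thebibliography}

\end{document}
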